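\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newcommand{\M}{\mathcal{M}}

\title{A short proof of the minimum degree theorem for minimal matching covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em matching covered} if it is connected, has at least one edge, and its perfect matchings together contain all its edges. It is {\em minimal} if this property is lost whenever an edge is deleted. He, Lu and Xue showed that a minimal matching covered graph on four or more vertices has minimum degree 2 or 3. Their proof goes through a structure theorem for wheel-like bricks. We give a short proof, by one induction over tight cuts, that assumes only Tutte's perfect matching theorem.
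\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For a graph $G$ and a set $X\subseteq V(G)$, let $\overline{X}=V(G)\setminus X$, and let $\partial(X)$ be the {\em cut} formed by the edges between $X$ and $\overline{X}$. The {\em degree} of a vertex $v$ is $d(v)=|\partial(\{v\})|$. The smallest and the largest degree are written $\delta(G)$ and $\Delta(G)$.

We call $G$ {\em matching covered} if it is connected, has at least one edge, and has every edge in some perfect matching. An edge $e$ of such a graph is {\em removable} when $G-e$ is again matching covered, and $G$ is {\em minimal} when it has no removable edge. A cut is {\em tight} if every perfect matching contains exactly one of its edges, and $\partial(X)$ is {\em trivial} if $X$ or $\overline{X}$ is a single vertex. The matching covered graphs without nontrivial tight cuts are the {\em braces} (the bipartite ones) and the {\em bricks} (the others).

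Lov\'asz and Plummer \cite{LP77} showed that a bipartite minimal matching covered graph other than $K_2$ has a vertex of degree 2. The graph $K_4$ shows that this fails for nonbipartite graphs. The general case was settled by He, Lu and Xue.

\begin{thm}[{\cite[Theorem 1.4]{HLX}}]\label{thm:main}
Every minimal matching covered graph $G$ on four or more vertices satisfies $\delta(G)\in\{2,3\}$.
\end{thm}

The proof in \cite{HLX} first uses robust cuts and solid bricks to describe the wheel-like bricks as splicings of odd wheels. It then combines this description with a theorem on near-bipartite bricks \cite[Theorem 9.17]{LM24} and a theorem on bicritical graphs \cite{ZWY}, and finishes by descending through a sequence of maximal barriers. He, Lu and Zhang \cite{HLZ1} later proved more: there are two nonadjacent edges, each joining two vertices of degree 2 or two vertices of degree 3. Their argument again relies on the results about wheel-like and near-bipartite bricks. The same authors \cite{HLZ2} obtained the sharp bound $5(n-2)/2$ on the number of edges when the order $n$ is at least 6, but this bound gives only $\delta(G)\le4$.

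In this paper we prove Theorem \ref{thm:main} without any of these results. In particular, we neither use nor reprove the description of wheel-like bricks. The theorem is deduced from the following statement.

\begin{thm}\label{thm:hub}
Let $h$ be a vertex of a matching covered graph $G$ such that all other vertices have degree at least 4. If every removable edge of $G$ is incident with $h$, then $d(h)\ge4$ and every edge incident with $h$ is removable.
\end{thm}

The situation described here does occur: take $K_4$ and double the three edges at one vertex $h$. Theorem \ref{thm:hub} is modelled on \cite[Lemma 3.13]{HLX}, which concerns bicritical graphs and has no conclusion about $d(h)$; a variant, also for bicritical graphs, appears in \cite{HLZ1}. Adding the conclusion $d(h)\ge 4$ is what lets the induction pass through an arbitrary tight cut, so that barriers and 2-separations need no separate treatment. For bricks and braces, a count of edges and a longest path argument replace the structure theory.

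The lemmas of Section 2 and Lemma \ref{lem:pair} are known, and are due to Lov\'asz \cite{Lovasz87} and to Carvalho, Lucchesi and Murty \cite{CLM99}. We include their proofs, so that Tutte's theorem is the only result taken for granted. Bricks and braces are treated in Section 3, and both theorems are proved in Section 4.

\section{Preliminaries}

Let $o(G)$ be the number of components of $G$ of odd order.

\begin{thm}[Tutte \cite{Tutte47}]\label{thm:Tutte}
If a graph $G$ has no perfect matching, then $o(G-S)>|S|$ for some $S\subseteq V(G)$.
\end{thm}

Recall also that the symmetric difference of two perfect matchings is a disjoint union of cycles that alternate between them. Here two parallel edges count as a cycle.

\subsection{Dependent edges}

For an edge $e$ of a matching covered graph, let $\M(e)$ be the set of perfect matchings containing $e$. Following \cite{CLM99}, an edge $f$ {\em depends on} $e$ if $\M(f)\subseteq\M(e)$, and $e$ is a {\em minimal edge} if $\M(f)=\M(e)$ for every edge $f$ that depends on $e$.

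\begin{lem}\label{lem:dep}
Let $e$ be an edge of a matching covered graph $G$ with at least two edges. Then $e$ lies on a cycle, and some perfect matching avoids $e$. Moreover, $e$ is removable if and only if no other edge depends on $e$.
\end{lem}

\begin{proof}
Some other edge $e'$ shares an end with $e$. Take $M\in\M(e)$ and $M'\in\M(e')$. Then $e\notin M'$, so $e$ lies on a cycle of $M\triangle M'$. Hence $G-e$ is connected, and it is matching covered exactly when each of its edges lies in a perfect matching avoiding $e$.
\end{proof}

\begin{lem}[\cite{CLM99}]\label{lem:count}
A matching covered graph $G$ has at least $\Delta(G)$ minimal edges.
\end{lem}

\begin{proof}
Among the edges that depend on a given edge $e$ (including $e$ itself), let $e^*$ be one that lies in the fewest perfect matchings. Then $e^*$ is a minimal edge. If distinct edges $e_1$ and $e_2$ share an end, then $\M(e_1)\cap\M(e_2)=\emptyset$, and so $e_1^*\ne e_2^*$. Apply this to the edges at a vertex of maximum degree.
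\end{proof}

\subsection{Tight cuts}

Let $C=\partial(X)$ be a cut of $G$. The graph $G/(X\to x)$ arises by shrinking $X$ to a new vertex $x$, discarding the edges inside $X$ and keeping all parallel edges. Thus $x$ has degree $|C|$, and the vertices of $\overline{X}$ keep their degrees. The graphs $G/(X\to x)$ and $G/(\overline{X}\to\overline{x})$ are the {\em $C$-contractions} of $G$. We regard their edges as edges of $G$, so the edges they have in common are those of $C$.

\begin{lem}[\cite{Lovasz87,CLM99}]\label{lem:tight}
Let $C$ be a tight cut of a matching covered graph $G$. Then both $C$-contractions are matching covered. If an edge $e$ of $G$ is removable in each $C$-contraction that contains it, then $e$ is removable in $G$.
\end{lem}

\begin{proof}
The contractions $G_1$ and $G_2$ are connected, and every perfect matching of $G$ restricts to a perfect matching of each. So both are matching covered. Let $f\ne e$ be an edge, say of $G_1$. Choose a perfect matching $M_1$ of $G_1$ that contains $f$ and avoids $e$, and let $c$ be its edge in $C$. As $c\ne e$, some perfect matching $M_2$ of $G_2$ contains $c$ and avoids $e$. Then $M_1\cup M_2$ is a perfect matching of $G$ that contains $f$ and avoids $e$. By Lemma \ref{lem:dep}, $e$ is removable in $G$.
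\end{proof}

\section{Bricks and braces}

Lov\'asz \cite{Lovasz87} proved the next lemma for bricks. The proof below applies to braces as well.

\begin{lem}\label{lem:pair}
Let $G$ be a matching covered graph without nontrivial tight cuts, and let $e$ and $f$ be distinct edges with $\M(e)=\M(f)$. Then $V(G)$ has a partition $(A,B)$ such that $e$ has both ends in $A$, $f$ has both ends in $B$, and every other edge joins $A$ to $B$.
\end{lem}

\begin{proof}
Let $e=uv$. The graph $G-f-u-v$ has even order and no perfect matching. By Theorem \ref{thm:Tutte} and parity, the deletion of some vertex set $S$ from it leaves at least $|S|+2$ odd components. Put $A=S\cup\{u,v\}$. Let $K_1,\dots,K_t$ be the vertex sets of the odd components of $G-f-A$, and let $B$ be their union. Every edge of $\partial(K_i)$ other than $f$ has an end in $A$. We claim that every perfect matching $M$ of $G$ satisfies
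\[
|A|\le t\le\sum_{i=1}^{t}|M\cap\partial(K_i)|\le|A|.
\]
The middle inequality holds because each $|K_i|$ is odd. For the last one, note that $M$ contains both or neither of $e$ and $f$. If neither, the sum counts the edges of $M$ between $A$ and $B$. If both, it counts at most $|A|-2$ edges of $M\setminus\{f\}$, once each, and it counts $f$ at most twice.

So equality holds throughout, for every $M$. Hence each $\partial(K_i)$ is tight, and since $u,v\notin K_i$, each $K_i$ is a single vertex. Thus every edge other than $f$ with an end in $B$ has its other end in $A$. Equality also shows that $f$ has both ends in $B$, and that every edge of $M\setminus\{e\}$ with an end in $A$ has its other end in $B$. Every edge lies in some $M$, so no edge leaves $A\cup B$. As $G$ is connected, $V(G)=A\cup B$, and the lemma follows.
\end{proof}

The following lemma uses the standard correspondence between alternating cycles in a bipartite graph and directed cycles in a digraph (see \cite{LP86}).

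\begin{lem}\label{lem:path}
Let $G$ be a matching covered graph without nontrivial tight cuts, and let $h$ be a vertex such that all other vertices have degree at least 4. If some minimal edge of $G$ is not removable, then $G$ has a removable edge that is not incident with $h$.
\end{lem}

\begin{proof}
Let $e$ be a minimal edge that is not removable. By Lemma \ref{lem:dep}, some edge $f\ne e$ depends on $e$. Then $\M(f)=\M(e)$, and $f$ is also a minimal edge. Take $(A,B)$ from Lemma \ref{lem:pair}. By the symmetry between $e$ and $f$, we may assume that $h\in A$.

Fix a perfect matching $M$ containing $e$ and a perfect matching $N$ avoiding $e$. Let $H$ be the union of all perfect matchings that avoid $e$, viewed as a spanning subgraph. It contains neither $e$ nor $f$, so it is bipartite with classes $A$ and $B$. An edge outside $H$ depends on $e$, and hence lies in $M$ by the minimality of $e$. Thus
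\begin{equation}\label{eq:cover}
E(G)=E(H)\cup M.
\end{equation}

Define a digraph $D$ on $A$, with loops and parallel arcs allowed, as follows. Each edge $ab\in E(H)\setminus N$, where $a\in A$ and $b\in B$, becomes an arc from $a$ to the vertex matched with $b$ by $N$. The directed cycles of $D$, loops included, correspond to the $N$-alternating cycles of $H$. Every edge of $H$ lies in a perfect matching of $H$, so every arc of $D$ lies on a directed cycle.

If some arc goes from $h$ to another vertex, let $a_0=h$. Otherwise no arc enters $h$ from another vertex either, and we let $a_0$ be an end of $e$ different from $h$. Take a longest directed path $a_0a_1\dots a_k$ starting at $a_0$. In both cases $a_k\ne h$, so at least two edges at $a_k$ lie outside $M\cup N$. By \eqref{eq:cover} they give arcs of $D$ with tail $a_k$, and their heads lie on the path, since it cannot be extended. Name them $g'=(a_k,a_i)$ and $g=(a_k,a_j)$, where $i\le j$.

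The arc $g'$ followed by $a_ia_{i+1}\dots a_j$ is a directed walk in $D-g$ from the tail of $g$ to its head. Hence every arc of $D-g$ lies on a closed directed walk of $D-g$, and so on a directed cycle of $D-g$. Therefore every edge of $H-g$ lies in a perfect matching that avoids $g$, namely $N$ or the symmetric difference of $N$ with an $N$-alternating cycle of $H-g$. By \eqref{eq:cover}, the edges outside $H$ lie in $M$, which also avoids $g$. So $g$ is removable in $G$ by Lemma \ref{lem:dep}. It joins $a_k$ to a vertex of $B$, and thus is not incident with $h$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:hub}}

\begin{proof}[Proof of Theorem \ref{thm:hub}]
We use induction on $|V(G)|$.

Suppose first that $G$ has no nontrivial tight cut; this includes the case $|V(G)|=2$. By Lemma \ref{lem:path}, every minimal edge is removable. Let $r$ be the number of removable edges. They are all incident with $h$, so Lemma \ref{lem:count} gives
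\[
d(h)\ge r\ge\Delta(G)\ge\max\{d(h),4\}.
\]
Hence $d(h)=r\ge4$, as required.

Now let $C=\partial(X)$ be a nontrivial tight cut, with $h\in\overline{X}$. The graphs $G_1=G/(\overline{X}\to\overline{x})$ and $G_2=G/(X\to x)$ are matching covered and have fewer vertices than $G$.

Every vertex of $G_1$ other than $\overline{x}$ has degree at least 4. A removable edge of $G_1$ with both ends in $X$ would be removable in $G$ by Lemma \ref{lem:tight}, and would not be incident with $h$. So every removable edge of $G_1$ is incident with $\overline{x}$. By induction applied to $G_1$ and $\overline{x}$, we have $|C|\ge4$, and every edge of $C$ is removable in $G_1$.

It now follows from Lemma \ref{lem:tight} that every removable edge of $G_2$ is removable in $G$, and hence is incident with $h$. Since $x$ has degree $|C|\ge4$, every vertex of $G_2$ other than $h$ has degree at least 4. By induction applied to $G_2$ and $h$, we have $d(h)\ge4$, and every edge incident with $h$ is removable in $G_2$, and therefore in $G$.
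\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dep}, every edge of $G$ lies on a cycle, so $\delta(G)\ge2$. Suppose that $\delta(G)\ge4$, and let $h$ be any vertex. Since $G$ has no removable edge, the hypotheses of Theorem \ref{thm:hub} hold. But then the edges incident with $h$ are removable, a contradiction.
\end{proof}

\end{document}
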